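\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\dd}{{\rm d}}
\allowdisplaybreaks

\begin{document}

\title{Sunset diagrams with arbitrary masses:\\ series for the whole kinematic range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L$-loop sunset diagram in $d$ dimensions with arbitrary positive
masses and arbitrary virtuality $q^2$.
We derive three series representations whose domains, together with their
boundaries, fill the whole $q^2$ plane, so that the ``white region'' left by the
Lauricella series is closed.
At two loops they are single series, with at most two Gauss functions in each
term, and they give the master integrals at every kinematic point to all orders
in $\varepsilon=2-d/2$.
\end{abstract}

\section{Introduction}

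Sunset diagrams with three or more massive lines are the simplest Feynman
integrals that cannot be reduced to polylogarithms.
Series whose general term is known are especially useful for them, since they
serve both for numerical evaluation and for the expansion in $\varepsilon$.
Kniehl, Kotikov, Onishchenko and Veretin \cite{KKOV} found such series for the
two-loop diagram with masses $m,M,M$ at $q^2=-m^2$.
Kalmykov and Kniehl \cite{KK} made this result exact in $d$, and integral and
elliptic-polylogarithm representations followed \cite{KKOV2,NRQCD}.
For three equal masses and any $q^2$, Tarasov \cite{Tarasov} gave a formula in
terms of ${}_2F_1$ and Appell's double series $F_2$.

Less is known for general masses.
The two-loop diagram can be written, order by order in $\varepsilon$, through
iterated elliptic integrals \cite{elliptic}.
There are also expansions about $q^2=0$ and about other special points
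\cite{local}, but their coefficients are generated recursively or are
themselves diagrams with three masses.
The classical result with an explicit general term is the Lauricella
representation of Berends, Buza, B\"ohm and Scharf \cite{BBBS}.
Its $L$-loop version, an $(L+1)$-fold series, was recently developed further in
Refs.~\cite{Vanhove,Dmodules}.
These series converge only if one of the quantities
$\sqrt{|q^2|},m_1,\dots,m_{L+1}$ exceeds the sum of all the others.
The rest of the parameter space is called the white region \cite{white}.
At two loops, Ananthanarayan, Friot and Ghosh \cite{AFG} reached parts of it by
continuing the triple series analytically.
General-purpose programs reach it by numerical continuation \cite{numerical}.

Our aim is to remove the restrictions on the kinematics and on the number of
loops.
We single out one line, of mass $m$, denote the sum of the other masses by
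$\mu$, and put $q=\sqrt{q^2}$ with $\re q\ge0$.
Since $|m-q|\le|m+q|$, the $q^2$ plane splits into the three domains
\begin{equation}
D_1:\ |m+q|<\mu,\qquad
D_2:\ |m-q|<\mu<|m+q|,\qquad
D_3:\ \mu<|m-q|
\label{domains}
\end{equation}
and their boundaries.
For each domain we prove a geometrically convergent representation,
Eqs.~(\ref{S1}), (\ref{S2}) and (\ref{S3}), which is exact in $d$.
The domain $D_3$ alone already contains the Lauricella domains, for a suitable
choice of the line $m$.
For the two-loop master integrals near $d=4$, the series also converge on the
boundaries, including the threshold.
To our knowledge, no complete set of explicit series was known before, even
at two loops.

As in Refs.~\cite{KKOV,KK}, we treat part of the diagram as an insertion into
a one-loop graph.
We work in configuration space \cite{GKP} and use the Mellin--Parseval formula,
a familiar tool for Bessel moments (see, e.g., Ref.~\cite{Zhou}).
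The step that gives access to $D_2$ is to split the one-loop factor into two
parts and to close their contours in opposite directions.

The plan is the following.
Section~\ref{sec:rel} expresses the sunset diagram through a one-loop diagram
and a $q$-independent subdiagram.
These two factors are analyzed in Sections~\ref{sec:one} and \ref{sec:sub}.
Section~\ref{sec:main} derives the three series and their range of validity.
Sections~\ref{sec:two} and \ref{sec:equal} specialize them to two loops and to
equal masses, and Section~\ref{sec:concl} concludes.

\section{Relation between one-loop and multiloop sunset diagrams}
\label{sec:rel}

Let the masses $m,M_1,\dots,M_L$ be positive and the indices $a,b_1,\dots,b_L$
be positive integers. We write
\begin{equation}
h=\frac d2,\quad \nu=h-a,\quad \nu_i=h-b_i,\quad \mu=\sum_iM_i,\quad
w=\frac{q^2}{m^2},\quad {\cal N}=\Gamma(a)\prod_i\Gamma(b_i).
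\end{equation}
With Euclidean momenta and $Q^2=-q^2$, the diagram is
\begin{equation}
S=\int\prod_{i=1}^L\frac{\dd^dk_i}{\pi^{h}\,(k_i^2+M_i^2)^{b_i}}\;
\frac{1}{[(Q+k_1+\dots+k_L)^2+m^2]^a}\,.
\end{equation}
At two loops, the Minkowskian integral $J_{ab_1b_2}$ of Ref.~\cite{KKOV} equals
$(-1)^{a+b_1+b_2+1}S$.

We use the following standard properties of the parametric representation
\cite{Speer}.
It converges for $0<\re d<2$ and continues meromorphically in $d$.
It is analytic in the masses and in $q^2$ jointly, as long as $q^2$ avoids the
cut $[(m+\mu)^2,\infty)$.
On the cut, including its end point, $S$ means the limit from $\im q^2>0$.
We call $d\in\mathbb C$ {\it admissible} if
\begin{equation}
\ell d\notin\mathbb Z\qquad\mbox{for }\ell=1,\dots,L .
\end{equation}
The admissible values form a connected open set, which contains a punctured
neighborhood of every integer. From now on $d$ is admissible.

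In configuration space, a propagator is described by
\begin{align}
g_\nu(m,r)&=\Gamma(a)\int\frac{\dd^dk}{\pi^h}\frac{e^{2ik\cdot x}}{(k^2+m^2)^a}
=2\Big(\frac mr\Big)^{\nu}K_\nu(2mr)\nonumber\\
&=\sum_{\tau=\pm\nu}\Gamma(-\tau)\,m^{\nu+\tau}r^{\tau-\nu}\,
{}_0F_1(;1+\tau;m^2r^2),\qquad r=|x|.
\label{g}
\end{align}
For $0<d<2$ and $|q|<m$, the diagram is then \cite{GKP}
\begin{equation}
{\cal N}S=\frac{2}{\Gamma(h)}\int_0^\infty\dd r\,r^{2h-1}\,
{}_0F_1(;h;q^2r^2)\,g_\nu(m,r)\,\Phi(r),\qquad
\Phi(r)=\prod_{i=1}^Lg_{\nu_i}(M_i,r).
\label{xspace}
\end{equation}
We introduce the two Mellin transforms
\begin{align}
W(z)&=2\int_0^\infty\dd r\,r^{2z+2h-1}\,\Phi(r),\label{Wdef}\\
U(z)&=\frac{2}{\Gamma(h)}\int_0^\infty\dd r\,r^{-2z-1}\,
{}_0F_1(;h;q^2r^2)\,g_\nu(m,r).\label{Udef}
\end{align}
For $0<d<2$, all $g$'s are bounded at $r=0$, so these integrals converge for
$\re z>-h$ and $\re z<0$, respectively.
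We shall see in Eq.~(\ref{Wglobal}) that $W$ decays exponentially along vertical
lines.
We may therefore insert the Mellin inversion formula for $r^{2h}\Phi$ into
Eq.~(\ref{xspace}) and exchange the integrations. This gives
\begin{equation}
{\cal N}S=\int_{c-i\infty}^{c+i\infty}\frac{\dd z}{2\pi i}\,W(z)\,U(z),
\qquad -h<c<0 .
\label{MB}
\end{equation}
Up to gamma functions, $U(z)$ is the one-loop self-energy with the line $m$ and
a massless line of index $-z$.

All poles that we shall meet lie in the set
\begin{equation}
\Lambda=\{\ell h+j/2:\ \ell=-1,0,\dots,L-1,\ j\in\mathbb Z\}.
\end{equation}
For admissible $d$, different values of $\ell$ give disjoint subsets.
``Away from $\Lambda$'' means $|z|\ge1$ and ${\rm dist}(z,\Lambda)\ge\delta$ for
a small fixed $\delta>0$.
The sign $\lesssim$ denotes an inequality up to a constant that does not depend
on $z$ or on the summation index.
All such constants, and all exponents written as $O(1)$, are locally uniform in
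the masses and in $d$.

We also need the polynomials $P_n$ generated by products of Bessel functions,
\begin{align}
\prod_{i=1}^k{}_0F_1(;1+\sigma_i;x_i^2r^2)
&=\sum_{n\ge0}P_n^{\sigma}(x_1^2,\dots,x_k^2)\,r^{2n},\nonumber\\
P_n^{\sigma}(x_1^2,\dots,x_k^2)&=\sum_{j_1+\dots+j_k=n}\;\prod_{i=1}^k
\frac{x_i^{2j_i}}{j_i!\,(1+\sigma_i)_{j_i}}\,.
\label{P}
\end{align}
For $k=2$, they are Jacobi polynomials, as in Bateman's product formula:
\begin{equation}
P_n^{(\sigma,\tau)}(x^2,y^2)=\frac{y^{2n}}{n!\,(1+\tau)_n}\,
{}_2F_1\Big({-n},-\tau-n;1+\sigma;\frac{x^2}{y^2}\Big).
\label{Jacobi}
\end{equation}
Let the $x_i$ be nonzero complex numbers, and let $X=\max|x_1\pm\dots\pm x_k|$,
where the maximum is over all signs. Then
\begin{equation}
|P_n^\sigma|\lesssim\frac{(2X)^{2n}}{(2n)!}\;n^{-\re\sum_i(\sigma_i+1/2)}.
\label{Pbound}
\end{equation}
Indeed, for $|r|\ge1$, the $i$th factor in Eq.~(\ref{P}) is
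$O(|r|^{-\re\sigma_i-1/2}e^{2|\re x_ir|})$.
The product of the exponentials is at most
$\sum_{\rm signs}e^{2\re[(\pm x_1\pm\dots\pm x_k)r]}$.
Its mean over the circle $|r|=n/X$ is at most $2^kI_0(2n)=O(e^{2n}n^{-1/2})$.
Cauchy's and Stirling's formulas now give Eq.~(\ref{Pbound}), locally uniformly
in the $x_i$.

\section{One-loop case}
\label{sec:one}

Integrating the series of ${}_0F_1$ in Eq.~(\ref{Udef}) term by term, we obtain
\begin{equation}
U(z)=m^{2\nu+2z}\,\frac{\Gamma(-z)\Gamma(-\nu-z)}{\Gamma(h)}\,f(z),\qquad
f(z)={}_2F_1(-z,-\nu-z;h;w).
\label{U}
\end{equation}
This formula defines $U$ for all $z$ and all $w\notin[1,\infty)$.
For $w>1$, we take the value at $w+i0$.
By Eq.~(\ref{Jacobi}), the poles of $U$ and their residues are
\begin{equation}
\mathop{\rm Res}_{z=n+(\tau-\nu)/2}U(z)
=-\frac{\Gamma(-\tau)\,m^{\nu+\tau}}{\Gamma(h)}\,P_n^{(h-1,\tau)}(q^2,m^2),
\qquad\tau=\pm\nu,\quad n\ge0 .
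\label{Ures}
\end{equation}

The function $U$ contains both scales $m+q$ and $m-q$.
They are separated by the connection formula between $w=0$ and $w=1$
(Eq.~15.3.6 of Ref.~\cite{AS}).
With $\kappa=2z+d-a$, it gives $U=U_++U_-$, where
\begin{align}
U_+(z)&=m^{2\nu+2z}\,
\frac{\Gamma(-z)\Gamma(-\nu-z)\Gamma(\kappa)}{\Gamma(h+z)\Gamma(h+\nu+z)}\,
{}_2F_1(-z,-\nu-z;1-\kappa;1-w),\label{Up}\\
U_-(z)&=m^{2\nu+2z}\,(1-w)^\kappa\,\Gamma(-\kappa)\,
{}_2F_1(h+z,h+\nu+z;1+\kappa;1-w).\label{Um}
\end{align}
The splitting introduces simple poles at integer values $\kappa=k$, that is, at
\begin{equation}
z_k=\frac{a+k}{2}-h,\qquad k\in\mathbb Z .
\end{equation}

To estimate $U_\pm$, we show that, for fixed $\alpha,\beta,\gamma$,
\begin{equation}
\big|{}_2F_1(\alpha+z,\beta+z;\gamma+2z;1-w)\big|\lesssim
\bigg|\Big(\frac{2}{1+\sqrt w}\Big)^{2z}\bigg|.
\label{Jost}
\end{equation}
This holds for {\it all} $z$ with $|\gamma+2z+j|\ge\delta$ for $j=0,1,\dots$,
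locally uniformly in $w\notin(-\infty,0]$.
The proof is the majorant argument known from the theory of Jacobi functions
\cite{FJ}.
Put $t=1-w$ and $\theta=t\,\dd/\dd t$.
The function $y=t^z\,{}_2F_1(\alpha+z,\beta+z;\gamma+2z;t)$ obeys
\begin{equation}
[\theta(\theta+\gamma-1)-t(\theta+\alpha)(\theta+\beta)]\,y=z(z+\gamma-1)\,y .
\end{equation}
Let $\xi=(1-\sqrt w)/(1+\sqrt w)$, so that $|\xi|<1$ and $t=4\xi/(1+\xi)^2$.
In terms of $\vartheta=\xi\,\dd/\dd\xi$, the operator on the left is
$\vartheta^2+A(\xi)\vartheta+B(\xi)$.
Here $A$ and $B$ are holomorphic for $|\xi|<1$ and independent of $z$, with
$A(0)=\gamma-1$ and $B(0)=0$.
Conjugation by $E(\xi)=\exp\{-\frac12\int_0^\xi[A(s)-A(0)]\dd s/s\}$ turns it
into $\vartheta^2+(\gamma-1)\vartheta+\sum_{j\ge1}B_j\xi^j$, where the series
converges for $|\xi|<1$.
Writing $y=(4\xi)^zE(\xi)\sum_kc_k\xi^k$, we find
\begin{equation}
c_0=1,\qquad k\,(k+2z+\gamma-1)\,c_k=-\sum_{j=1}^kB_j\,c_{k-j}.
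\end{equation}
Thus $\delta k|c_k|\le\sum_j|B_j||c_{k-j}|$, and therefore
\begin{equation}
\sum_k|c_k||\xi|^k\le\exp\Big(\frac1\delta\sum_j\frac{|B_j||\xi|^j}{j}\Big),
\end{equation}
whatever the value of $z$.
Since the Gauss function equals $(1+\xi)^{2z}E(\xi)\sum_kc_k\xi^k$, this proves
Eq.~(\ref{Jost}).

We apply Eq.~(\ref{Jost}) to Eq.~(\ref{Um}) and, with $z\to-z$, to
Eq.~(\ref{Up}).
We treat $\Gamma(\pm\kappa)$ with the duplication formula.
Away from $\Lambda$, a fixed shift in the argument of any of the remaining gamma
functions costs at most a power of $|z|$, by the Stirling and reflection
formulas.
Hence, away from $\Lambda$ and locally uniformly in $w\notin(-\infty,0]$,
\begin{align}
|U_+(z)|&\lesssim|z|^{O(1)}\,\big|\Gamma(-z)^2\,(m+q)^{2z}\big|,\nonumber\\
|(1-w)^{-\kappa}U_-(z)|&\lesssim|z|^{O(1)}\,
\bigg|\Gamma(-z)^2\Big(\frac{m^2}{m+q}\Big)^{2z}\bigg|.
\label{Upm}
\end{align}

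We need one more estimate, which also covers spacelike $q^2$.
Gauss's contiguous relations (see, e.g., Ref.~\cite{GST}) give
\begin{align}
z(z+\nu)(\kappa+1)(1-w)^2f(z-1)
={}&\kappa\big\{(\kappa^2-1)w+[h(\kappa-1)+2z(z+\nu)](1-w)\big\}f(z)\nonumber\\
&-(z+h)(z+h+\nu)(\kappa-1)\,f(z+1).
\label{rec}
\end{align}
For fixed $p$, write $f(p-n)=n^{1/2-h}y_n$.
The terms of relative order $1/n$ in Eq.~(\ref{rec}) then cancel, leaving
\begin{equation}
(1-w)^2y_{n+1}=[2(1+w)+O(n^{-2})]\,y_n-[1+O(n^{-2})]\,y_{n-1}.
\end{equation}
The limiting transfer matrix has the eigenvalues $(1\mp\sqrt w)^{-2}$, which are
distinct for $w\ne0,1$.
In its eigenbasis, the $n$th transfer matrix has norm at most
$|1-\sqrt w|^{-2}[1+O(n^{-2})]$. Consequently,
\begin{equation}
|f(p-n)|\lesssim n^{1/2-\re h}\,|1-\sqrt w|^{-2n},
\label{fbound}
\end{equation}
locally uniformly in $w\ne0,1$, up to and including the edges of the cut $w>1$.

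\section{Multiloop subdiagram}
\label{sec:sub}

We now turn to $W$.
Let $\sigma=(\sigma_1,\dots,\sigma_L)$ run over the $2^L$ choices
$\sigma_i=\pm\nu_i$. Equations~(\ref{g}) and (\ref{P}) give
\begin{equation}
r^{2h}\Phi(r)=\sum_\sigma\sum_{n\ge0}R_{\sigma n}\,r^{-2p_{\sigma n}},
\label{Phi}
\end{equation}
where
\begin{equation}
p_{\sigma n}=-h-n+\frac12\sum_i(\nu_i-\sigma_i),\qquad
R_{\sigma n}=P_n^\sigma(M_1^2,\dots,M_L^2)\prod_i\Gamma(-\sigma_i)\,
M_i^{\nu_i+\sigma_i}.
\label{pR}
\end{equation}
From the asymptotic form of $K_\nu$, we have
\begin{equation}
|r^{2h}\Phi(r)|\lesssim|r|^{\re\eta}e^{-2\mu\re r},\qquad
\eta=d-\sum_i\Big(\nu_i+\frac12\Big),
\label{Phibound}
\end{equation}
for $|\arg r|\le\pi$ and $|r|$ bounded away from zero.
Inserted into Eq.~(\ref{Wdef}), this gives, for large $\re z$,
\begin{equation}
|W(z)|\lesssim\Gamma(\re(2z+\eta))\,(2\mu)^{-2\re z}.
\label{Wright}
\end{equation}

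To control $W$ in the whole plane, we fix an integer $\lambda>\re\eta+1$ and put
\begin{equation}
\psi(r)=r^{2h-\lambda}\Phi(r),\qquad
\varphi(s)=\int_{1-i\infty}^{1+i\infty}\frac{\dd r}{2\pi i}\,e^{rs}\psi(r).
\end{equation}
By Eq.~(\ref{Phibound}), this integral converges absolutely, and its contour may
be moved to any line $\re r>0$.
Moving it to the far right shows that $\varphi(s)=0$ for $s\le2\mu$.
Fourier inversion then gives
$\psi(r)=\int_{2\mu}^\infty e^{-rs}\varphi(s)\,\dd s$ for $r>0$.
For $s>2\mu$, we may instead bend the contour into a Hankel loop around the
negative axis.
On this loop, the sum of the absolute values of the terms in Eq.~(\ref{Phi}) is
$O(|r|^{O(1)}e^{2\mu|r|})$.
We can thus integrate term by term and find
\begin{equation}
\varphi(s)=\sum_{\sigma,n}R_{\sigma n}\,
\frac{s^{2p_{\sigma n}+\lambda-1}}{\Gamma(2p_{\sigma n}+\lambda)}\,.
\end{equation}
Equation~(\ref{Pbound}) and the reflection formula show that
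\begin{equation}
\bigg|\frac{R_{\sigma n}(2\mu)^{2p_{\sigma n}}}{\Gamma(2p_{\sigma n}+\lambda)}
\bigg|\lesssim n^{\re\eta-\lambda},
\end{equation}
which is summable.
For large $\re z$, we have
$W(z)=2\Gamma(2z+\lambda)\int_{2\mu}^\infty\varphi(s)s^{-2z-\lambda}\dd s$, and
this integral can also be done term by term:
\begin{equation}
W(z)=\Gamma(2z+\lambda)\,(2\mu)^{-2z}\sum_{\sigma,n}
\frac{R_{\sigma n}\,(2\mu)^{2p_{\sigma n}}}
{\Gamma(2p_{\sigma n}+\lambda)\,(z-p_{\sigma n})}\,.
\label{ML}
\end{equation}
This is an explicit series for $W$, valid for all $z$ by analytic continuation.
It implies that, away from $\Lambda$,
\begin{equation}
|W(z)|\lesssim|\Gamma(2z+\lambda)|\,(2\mu)^{-2\re z}.
\label{Wglobal}
\end{equation}

Integrating Eq.~(\ref{Phi}) over $0<r<1$, we see that the only singularities of
$W$ are simple poles at the points $p_{\sigma n}$.
The residues are $R_{\sigma n}$, to be added where several $p_{\sigma n}$
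coincide.
The choice $\sigma=\sigma_0\equiv(\nu_1,\dots,\nu_L)$ gives the poles $z=-h-n$.
These are absent from
\begin{equation}
V(z)=\frac{W(z)}{\Gamma(h+z)},\qquad\mbox{with}\quad
V(-h-n)=(-1)^n\,n!\,R_{\sigma_0n}.
\end{equation}

For $L=2$, the function $W$ is known in closed form (Eq.~6.576.4 of
Ref.~\cite{GR}). With $b=b_1+b_2$,
\begin{align}
W(z)={}&M_2^{2(h-b-z)}\,
\frac{\Gamma(z+h)\Gamma(z+b_1)\Gamma(z+b_2)\Gamma(z+b-h)}{\Gamma(2z+b)}
\nonumber\\
&\times{}_2F_1\Big(z+b-h,\,z+b_1;\,2z+b;\,1-\frac{M_1^2}{M_2^2}\Big).
\label{W2}
\end{align}
For $L\ge3$, it is a multiple-$K$ integral; see Ref.~\cite{GRW} for a recent
study of these.
Equation~(\ref{ML}) converges like a power, which can be made as high as we like
by increasing $\lambda$.
To get geometric convergence, order the masses as $M_1\ge\dots\ge M_L$, and let
$W_\ell$ be the integral (\ref{Wdef}) with only the first $\ell$ lines.
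Expanding the lightest line by Eq.~(\ref{g}), we obtain, for $\ell\ge3$,
\begin{equation}
W_\ell(z)=\sum_{\tau=\pm\nu_\ell}\Gamma(-\tau)M_\ell^{\nu_\ell+\tau}
\sum_{n\ge0}\frac{M_\ell^{2n}}{n!\,(1+\tau)_n}\,
W_{\ell-1}\Big(z+n+\frac{\tau-\nu_\ell}{2}\Big).
\label{Wrec}
\end{equation}
Termwise integration is allowed for large $\re z$, because
$M_\ell<M_1+\dots+M_{\ell-1}$.
By Eq.~(\ref{Wright}), the $n$th term is $O(n^{O(1)}(\ell-1)^{-2n})$, locally
uniformly in $z$, so the identity extends to all $z$.
Thus, for any masses, $W=W_L$ follows from Eq.~(\ref{W2}) by $L-2$ successive
geometrically convergent summations.

\section{Sunset diagram with arbitrary masses}
\label{sec:main}

We can now evaluate Eq.~(\ref{MB}). Put
\begin{equation}
\rho_\pm=\frac{|m\pm q|}{\mu}\,.
\end{equation}
We first take $0<d<2$ and $0<q<m$, and choose $c\notin\Lambda$.
Equations~(\ref{Upm}) and (\ref{Wglobal}), together with
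$\Gamma(z)\Gamma(-z)=-\pi/(z\sin\pi z)$, give
\begin{equation}
|W(z)U_\pm(z)|\lesssim|z|^{O(1)}\,e^{-2\pi|\im z|}\,\rho_\pm^{2\re z}
\label{key}
\end{equation}
away from $\Lambda$.
We shift the contour through the lines $\re z=c\pm1,c\pm2,\dots$.
By Eq.~(\ref{key}), the integral of $WU_\pm$ may be closed to the right if
$\rho_\pm<1$ and to the left if $\rho_\pm>1$.

In $D_1$, both parts are closed to the right, where only the poles
(\ref{Ures}) of $U$ lie:
\begin{equation}
{\cal N}S=\sum_{\tau=\pm\nu}\frac{\Gamma(-\tau)\,m^{\nu+\tau}}{\Gamma(h)}
\sum_{n\ge0}P_n^{(h-1,\tau)}(q^2,m^2)\,W\Big(n+\frac{\tau-\nu}{2}\Big).
\label{S1}
\end{equation}

In $D_2$, we close $WU_+$ to the left and $WU_-$ to the right.
To the right of the contour, $WU_-$ has poles only at the points $z_k$.
To the left, $WU_+$ has poles at the points $z_k$ and at the poles of $V$,
because $U_+$ contains the factor $1/\Gamma(h+z)$.
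The poles of $V$ are the $p_{\sigma n}$ with $\sigma\ne\sigma_0$, and they differ
from the $z_k$ since $d$ is admissible.
The points $z_k$ with $k\le-a$ lie to the left of the contour, and those with
$k\ge a$ lie to the right.
For $|k|<a$, the product $WU$ is regular at $z_k$, so $WU_+$ and $WU_-$ have
opposite residues there.
Such a point gives the same contribution on whichever side it lies.
We may therefore assign all $k\ge0$ to $U_-$ and all $k<0$ to $U_+$.
To compute the residues, we use
$\Gamma(\pm\kappa)=\pm\pi/[\Gamma(1\mp\kappa)\sin\pi\kappa]$ and the fact that
$\pi/\sin\pi\kappa$ has residue $(-1)^k/2$ at $z=z_k$.
Both families involve the same function,
\begin{equation}
G_k(w)=\frac1{k!}\,
{}_2F_1\Big(\frac{k+a}{2},\,h+\frac{k-a}{2};\,k+1;\,1-w\Big),
\end{equation}
and we obtain
\begin{align}
{\cal N}S={}&\sum_{\sigma\ne\sigma_0}\sum_{n\ge0}R_{\sigma n}\,U_+(p_{\sigma n})
+\frac12\sum_{k\ge0}m^{k-a}\,(w-1)^k\,G_k(w)\,W(z_k)\nonumber\\
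&+\frac12\sum_{k\ge1}\frac{(-1)^k}{m^{k+a}}\,
\frac{\Gamma\big(\frac{k+a}{2}\big)\,\Gamma\big(h+\frac{k-a}{2}\big)}
{\Gamma\big(h-\frac{k+a}{2}\big)}\,G_k(w)\,V(z_{-k}).
\label{S2}
\end{align}

In $D_3$, both parts are closed to the left, where only the poles of $W$ lie:
\begin{equation}
{\cal N}S=\sum_\sigma\sum_{n\ge0}R_{\sigma n}\,U(p_{\sigma n}).
\label{S3}
\end{equation}

It remains to lift the restrictions on $q$ and $d$.
Every term of the three series is holomorphic in admissible $d$, so we only have
to estimate the terms for complex $q$ and $d$. Let
\begin{equation}
N=a+\sum_ib_i,\qquad \omega=\eta+a-d-1=N-1-\frac{L(d+1)}{2}\,.
\end{equation}
For Eq.~(\ref{S1}), we use Eq.~(\ref{Pbound}) with $X=|m+q|$ and
Eq.~(\ref{Wright}). For $q\ne0$, the $n$th term is
\begin{equation}
\lesssim\frac{|m+q|^{2n}}{\mu^{2n}}\,
\frac{\Gamma(2n+\re(\tau-\nu+\eta))}{(2n)!}\,n^{-\re(h+\tau)}
\lesssim n^{\re\omega}\rho_+^{2n}.
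\label{t1}
\end{equation}
For Eq.~(\ref{S3}), we use Eq.~(\ref{Pbound}) with $X=\mu$ and
Eq.~(\ref{fbound}). For $q\ne0$, the $n$th term is
\begin{equation}
\lesssim\frac{\mu^{2n}}{|m-q|^{2n}}\,\frac{4^n\Gamma(n)^2}{(2n)!}\,
n^{\re(\eta-\nu-h)+1/2}\lesssim n^{\re\omega}\rho_-^{-2n}.
\label{t3}
\end{equation}
Near $q=0$, geometric convergence of both series follows from the maximum
principle on a small circle in the $w$ plane.

For Eq.~(\ref{S2}), note that $\re q>0$ in $D_2$, so Eq.~(\ref{Upm}) applies.
We use it on circles of radius $\delta$ around the poles.
In the first sum, Cauchy's formula for $U_+(p_{\sigma n})$ and
Eq.~(\ref{Pbound}) give the bound $n^{O(1)}\rho_+^{-2n}$.
The terms of the second sum are, up to sign, $(1-w)^k$ times the residues of
$(1-w)^{-\kappa}WU_-$.
By Eq.~(\ref{Wglobal}), they are bounded by $k^{O(1)}\rho_-^k$.
The terms of the third sum are residues of $WU_+$ and are bounded by
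$k^{O(1)}\rho_+^{-k}$.

Each series therefore converges geometrically in its domain, locally uniformly
in $m$, $w$ and $d$.
Now fix the $M_i$, and regard the domains as sets of pairs $(m,w)$:
\begin{align}
D_1:&\quad w\in\mathbb C, && 0<m<\mu/|1+\sqrt w|,\nonumber\\
D_2:&\quad w\notin(-\infty,0], && \mu/|1+\sqrt w|<m<\mu/|1-\sqrt w|,\nonumber\\
D_3:&\quad w\notin[1,\infty), && m>\mu/|1-\sqrt w|.
\end{align}
Each of these sets is connected, contains points with $0<w<1$, and avoids the
cut of $S$.
On each set, both sides of the corresponding formula are analytic in $m$ and
holomorphic in $w$.
At fixed $w$, the series depend on $m$ only through explicit powers.
The identity theorem thus extends the formulas from $0<w<1$ to the entire sets,
and then to all admissible $d$.
The points $q>m+\mu$ of the cut are reached from within $D_3$, since
Eq.~(\ref{t3}) is uniform up to the cut.

Finally, let $\re\omega<-1$.
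Then Eqs.~(\ref{t1}) and (\ref{t3}) show that the series (\ref{S1}) and
(\ref{S3}) converge uniformly up to the boundaries $\rho_+=1$ and $\rho_-=1$,
respectively, for $q\ne0$.
By continuity, they represent $S$ there as well.
This includes the threshold, because $q^2=(m+\mu)^2+it$ lies in $D_3$ for $t>0$.
For $L\ge2$, the point $q=0$ lies inside $D_1$ if $m$ is the smallest mass.
We have proved the following.

\medskip\noindent
{\it For all positive masses, positive integer indices and admissible $d$, the
$L$-loop sunset diagram is given by Eq.~(\ref{S1}) in $D_1$, by Eq.~(\ref{S2})
in $D_2$ and by Eq.~(\ref{S3}) in $D_3$, and these series converge
geometrically.
If $L\ge2$ and $N<L(\re d+1)/2$, then every $q^2\in\mathbb C$, including the
boundaries of the domains, is covered by one of the three formulas.}
\medskip

Near $d=4$, the last condition reads $N<5L/2$.
It holds for unit indices, and also when up to $L-1$ of the indices are raised
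to 2.
The convergence is uniform on small circles in $\varepsilon=2-d/2$.
Hence the Laurent coefficients of $S$, to any order, are obtained by expanding
the series term by term.
The same is true around $d=2$ or $d=3$ inside the domains.

In fact, the boundaries can almost always be avoided, since any line may play
the role of $m$.
Let $L\ge2$, let $T$ be the sum of all masses, and put $x=\re q$.
The boundary condition $|m\pm q|=T-m$ is equivalent to
\begin{equation}
T^2-|q|^2=2m\,(T\pm x).
\end{equation}
If two different masses satisfy it with the same sign, then $x=|q|=T$, which is
the threshold.
Among three different masses, two would have to share a sign.
If two masses $m<m'$ satisfy it with opposite signs, then
\begin{equation}
x=T\,\frac{m'-m}{m'+m}>0,\qquad
(\im q)^2=\frac{4Tmm'(T-m-m')}{(m+m')^2}>0,
\end{equation}
so that $q^2$ is not real.
{\it Thus, unless all masses are equal, one of the series converges
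geometrically at every real $q^2$ other than the threshold.
If three of the masses are different, this is true at every complex $q^2$ other
than the threshold.}
This statement requires no condition on $N$.

\section{Two-loop case}
\label{sec:two}

For $L=2$, the function $W$ is given by Eq.~(\ref{W2}), and all $P_n$ are the
Jacobi polynomials (\ref{Jacobi}).
Equations~(\ref{S1}), (\ref{S2}) and (\ref{S3}) are then single series, and each
term contains at most two Gauss functions.
Along each series (for even and odd $k$ separately), these functions are
contiguous, so they follow from two initial values by three-term recurrences
such as Eq.~(\ref{rec}).
The four master integrals $J_{111}$, $J_{211}$, $J_{121}$ and $J_{112}$
\cite{masters} have $N\le4$.
They are therefore determined at every kinematic point and to all orders in
$\varepsilon$.

As an illustration, we take the limit $d\to4$ in $D_1$. Define
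\begin{equation}
u(z)=m^{2z}\,{}_2F_1(-z,1-z;2;w),\qquad
v_j(z)=\int_0^1\frac{\dd s\,[s(1-s)]^z}{[sM_1^2+(1-s)M_2^2]^{z+j}}\,.
\end{equation}
For $a=1$, the poles $z=n$ and $z=n+\varepsilon$ of $U$ merge as
$\varepsilon\to0$.
Wherever $W$ stays regular, each pair can be replaced by the residue at the
resulting double pole.
At $d=4$, Eqs.~(\ref{U}) and (\ref{W2}) give
\begin{equation}
WU=-\frac{\pi^2}{\sin^2\pi z}\times
\begin{cases}
u(z+1)\,v_0(z)/z, & b_1=b_2=1,\\
(z+1)\,u(z+1)\,v_1(z+1), & b_1=b_2=2.
\end{cases}
\end{equation}
For $b_1=b_2=1$, the terms with $z=0$, $\varepsilon-1$ and $\varepsilon$ contain
the ultraviolet poles and are kept exact. We find
\begin{align}
J_{111}={}&\frac{\Gamma(\varepsilon-1)}{\Gamma(2-\varepsilon)}\,
m^{2-2\varepsilon}\,W(0)
+\frac{1}{1-\varepsilon}\Big[W(\varepsilon-1)
+\Big(\frac{m^2}{\varepsilon}+\frac{q^2}{2-\varepsilon}\Big)W(\varepsilon)\Big]
\nonumber\\
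&+\sum_{n\ge1}\frac{\dd}{\dd z}\,\frac{u(z+1)\,v_0(z)}{z}\bigg|_{z=n}
+O(\varepsilon),\label{J111}\\
J_{122}={}&\sum_{n\ge0}\frac{\dd}{\dd z}\big[z\,u(z)\,v_1(z)\big]_{z=n}
+O(\varepsilon).\label{J122}
\end{align}
These formulas hold for three arbitrary masses and all $q^2$ with
$|m+q|<M_1+M_2$.

They also show why the kinematics of Ref.~\cite{KKOV} is special.
For $M_1=M_2=M$, the Gauss function in Eq.~(\ref{W2}) equals one.
For $a=1$ and $w=-1$, the Gauss function in Eq.~(\ref{U}) is summed by Kummer's
theorem (Eq.~15.1.21 of Ref.~\cite{AS}),
\begin{equation}
\frac{f(z)}{\Gamma(h)}
=\frac{2^z\sqrt\pi}{\Gamma\big(\frac{1-z}{2}\big)\,\Gamma\big(h+\frac z2\big)}\,.
\end{equation}
Only gamma functions remain, as in Ref.~\cite{KK}.
With $x=m^2/M^2$, Eq.~(\ref{J122}) becomes, at $d=4$,
\begin{align}
M^2J_{122}&=\sum_{n\ge0}\frac{\dd}{\dd z}\,
\frac{\sqrt\pi\,z\,(2x)^z\,\Gamma(1+z)^2}
{2\,\Gamma\big(1-\frac z2\big)\Gamma\big(\frac{3+z}{2}\big)\Gamma(2+2z)}
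\bigg|_{z=n}\nonumber\\
&=1+\frac x6\Big(\ln x-\frac76\Big)-\frac{4x^2}{45}+\dots\,.
\end{align}
The odd and even values of $n$ reproduce, term by term, the two binomial series
for $J_{122}$ in Ref.~\cite{KKOV}.
Likewise, the first line of Eq.~(\ref{J111}) reproduces the poles and the terms
of order $x^0$ and $x^1$ given in Ref.~\cite{KKOV2}.
On this line in parameter space, $D_1$ is the range $x<2$, and Eq.~(\ref{S3})
covers the range $x>2$.

\section{Equal-mass case}
\label{sec:equal}

Finally, let all masses be equal to one, so that $\mu=L$.
No Lauricella series converges for $|q^2|<(L+1)^2$ when $L\ge2$.
Our three domains meet the real axis in the intervals
\begin{align}
D_1:&\quad 1-L^2<q^2<(L-1)^2,\nonumber\\
D_2:&\quad (L-1)^2<q^2<(L+1)^2,\nonumber\\
D_3:&\quad q^2<1-L^2\quad\mbox{or}\quad q^2>(L+1)^2 .
\end{align}
The three end points are covered whenever $N<L(\re d+1)/2$.
The point $q^2=-1$ considered in Ref.~\cite{KKOV} lies in $D_1$ for every
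$L\ge2$.
There, the terms of Eq.~(\ref{S1}) are $O(n^{\re\omega}(2/L^2)^n)$.

At two loops, with unit indices, Eq.~(\ref{W2}) and the Chu--Vandermonde sum give
\begin{equation}
W(z)=\frac{\Gamma(z+h)\Gamma(z+2-h)\Gamma(z+1)^2}{\Gamma(2z+2)},\qquad
P_n^{(\sigma,\tau)}(1,1)=\frac{(1+\sigma+\tau+n)_n}{n!\,(1+\sigma)_n(1+\tau)_n}.
\end{equation}
Each term of the three series then contains only one Gauss function.
For example, at $d=2$ one has
$WU=\pi^2f(z)\Gamma(1+z)^2/[\Gamma(2+2z)\sin^2\pi z]$, and Eq.~(\ref{S1})
reduces to
\begin{equation}
S=-\sum_{n\ge0}\frac{\dd}{\dd z}\bigg[\frac{\Gamma(1+z)^2}{\Gamma(2+2z)}\,
{}_2F_1(-z,-z;1;q^2)\bigg]_{z=n},\qquad|1+q|<2 .
\end{equation}

\section{Conclusions}
\label{sec:concl}

We have extended the series solution for the sunset diagram from masses $m,M,M$
at $q^2=-m^2$ to arbitrary masses, arbitrary $q^2$ and any number of loops, with
exact dependence on $d$.
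Three formulas, corresponding to the possible orderings of $|m-q|$, $|m+q|$ and
$\mu$, cover the kinematic space with no white region.
Unless all masses are equal, geometric convergence is available at every real
$q^2$ except the threshold.

The price of this generality is that the terms contain Gauss functions in place
of pure ratios of gamma functions.
At two loops, only one summation remains.
At $L\ge3$ loops, the $q$-independent coefficients $W$ are themselves given by
the series (\ref{ML}) or (\ref{Wrec}).
The latter yields an $(L-1)$-fold iterated series for the diagram, which
converges geometrically at each level inside the three domains.

\end{document}
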